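\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{conjecturehalf}{Parity Conjecture at $s=\frac12$}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qp}{\overline{\Q}_p}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rH}{\operatorname{H}}
\newcommand{\RG}{\operatorname{R\Gamma}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\rel}{\mathrm{rel}}
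\renewcommand{\theenumi}{\roman{enumi}}

\title[Half-integral Selmer groups]{Half-integral Selmer groups of number fields\\ and the central zeros of Artin $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Dedekind zeta function vanishes at $s=\frac12$ when one of its Artin factors has root number $-1$. Such zeros lie outside the scope of the Bloch--Kato conjectures. We relate them to Selmer groups with coefficients in a square root of the $p$-adic cyclotomic character.

For $p=2$ and any nilpotent Galois extension of number fields containing $\Q(i)$ and unramified over it at $2$, we prove that the multiplicity of each irreducible symplectic representation in the Selmer group has the parity of the central order of vanishing of its $L$-function. For arbitrary Galois groups we obtain a weaker statement. The proof follows the root number in a family whose members are symplectic on one half and orthogonal on the other.
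\end{abstract}

\maketitle

\section*{Introduction}

The conjectures of Birch and Swinnerton-Dyer and of Bloch and Kato express the order of vanishing of a motivic $L$-function at an integer as the dimension of a Selmer group. They say nothing about the $L$-function of an Artin representation $\rho$ at its center $s=\frac12$. Yet zeros do occur there. If $\rho$ is self-dual, its root number is $W(\rho)=(-1)^{\ord_{s=1/2}L(\rho,s)}$. This sign is $+1$ for orthogonal $\rho$ by a theorem of Fr\"ohlich and Queyrut \cite{FQ}, whereas Serre and Armitage \cite{Arm} found symplectic $\rho$ for which it is $-1$.

Over a function field with constants $\mathbb F_q$, a central zero records an eigenvalue $\sqrt q$ of Frobenius, and Ramachandran \cite{Ram} interpreted the central value by means of a supersingular elliptic curve. Over a number field no motive can play the role of $\Q(\frac12)$, and the exotic objects envisaged by Deninger \cite{Den} and Manin \cite{Man} remain hypothetical. This leaves open the problem of finding a group whose rank accounts for the zeros of Serre and Armitage.

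A $p$-adic substitute for $\Q(\frac12)$ does exist over $k_p=\Q(\mu_{2p})$, where the cyclotomic character has a square root $\theta$. Call a number field \emph{$p$-admissible} if it contains $k_p$ and is unramified over $k_p$ at $p$. Let $M/F$ be a Galois extension of such fields, with group $G$. The character $\theta$ is not de Rham, so there is no Bloch--Kato condition at $p$. We replace it by any $G$-stable family $\cL$ of Lagrangian subspaces $\cL_w\subset\rH^1(M_w,\theta)$, $w\mid p$, which are free over the group algebras of the decomposition groups. Such families exist, and each defines a finite dimensional representation $\Sel_\cL(M)$ of $G$ (see Def.~\ref{d:selmer}). The function field case suggests the following statement.

\begin{conjecturehalf}
For every $\cL$, the multiplicity in $\Sel_\cL(M)$ of an irreducible symplectic representation $\rho$ of $G$ is congruent to $\ord_{s=1/2}L(\rho,s)$ modulo $2$.
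\end{conjecturehalf}

We prove it at $p=2$ for a class of groups containing the quaternion group of order $8$. For $m\geqslant2$ let $Q_{4m}$ be the generalized quaternion (dicyclic) group of order $4m$.

\begin{maintheorem}[Theorems \ref{t:main} and \ref{t:general}]
Let $M/F$ be a Galois extension of number fields with group $G$.
\begin{enumerate}
\item Suppose that $F$ and $M$ are $p$-admissible, and that $m$ is a power of $p$ whenever $Q_{4m}$ is a subquotient of $G$. Then the Parity Conjecture holds. In particular it holds for $p=2$ when $G$ has a normal Sylow $2$-subgroup, for instance when $G$ is nilpotent.
\item Let $G$ be arbitrary, and suppose that $F$ and $M$ are $p$-admissible for all $p$ dividing $|G|$. If some self-dual representation of $G$ has root number $-1$, then for one of these primes an irreducible symplectic representation has odd multiplicity in $\Sel_\cL(M)$, for every $\cL$.
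\end{enumerate}
\end{maintheorem}

In case (i), therefore, $\dim\Sel_\cL(M)\geqslant\sum\dim\rho$, the sum being over the irreducible self-dual $\rho$ with $W(\rho)=-1$. This is exactly the lower bound that the functional equations give for $\ord_{s=1/2}\zeta_M(s)$ when the Artin factors are holomorphic. Examples are given in \S\ref{ss:example}.

Our solution of the problem is partial. We do not prove the conjecture for a fixed $p$ and arbitrary $G$, and we make no claim about multiplicities beyond their parity. Base fields with a real place, including $\Q$, are not covered.

The known arithmetic interpretation of symplectic root numbers, due to Fr\"ohlich \cite{Fro} and Taylor \cite{Tay}, is through the class of the ring of integers in a finite class group, and not through a rank. Selmer groups of Artin representations over cyclotomic towers were studied by Greenberg and Vatsal \cite{GV}. Analogous questions for symplectic local systems on $3$-manifolds and on curves over finite fields are treated in \cite{SW} and \cite{AV}. For odd $p$ our argument is a form of the invariance of parity under congruences found by Mazur and Rubin \cite{MR} and Nekov\'a\v r \cite{Nek2}. The reduction to two-dimensional representations, one prime at a time, is in the spirit of T.~and V.~Dokchitser \cite{DD}.

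Signs are invisible modulo $2$, so congruences alone do not suffice for $p=2$. We use instead the fact that a symplectic representation can be congruent modulo $2$ to an orthogonal one. Let $L/F$ be quadratic and let $A$ be the Galois group of an abelian $2$-extension of $L$ on which $\Gal(L/F)$ acts by inversion. A character $\psi$ of $A$ induces a representation $\rho_\psi$, which is orthogonal or symplectic according to a sign $\varepsilon(\psi)$. Let $h(\psi)$ be the dimension of its Selmer group and put $\Delta(\psi)=\varepsilon(\psi)^{h(\psi)}W(\rho_\psi)$. We want to show that $\Delta=1$, and this follows from four properties:
\begin{enumerate}
\item (Integrality) $\Delta$ is interpolated by a unit of $\cO[A]$, with $\cO$ unramified over $\Z_2$.
\item (Rigidity) A unit of $\cO[A]$ with values in $\{\pm1\}$ lies in $\pm A$.
\item (Orthogonal members) $\Delta(\psi)=1$ whenever $\varepsilon(\psi)=1$.
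\item (Reducible member) After enlarging $A$, $\Delta(\psi)=1$ for some $\psi$ with $\varepsilon(\psi)=-1$.
\end{enumerate}
Property (ii) goes back to Higman \cite{Hig}, and (iii) is the theorem of Fr\"ohlich and Queyrut. Most of the work is in (i). Both factors of $\Delta$ jump where $\psi$ becomes unramified at a prime. We compute the jump of the first as the torsion of a local complex, and find that it cancels the jump of the second.

\setcounter{section}{-1}
\section{Notations and conventions}

We fix embeddings of $\overline\Q$ in $\mathbb C$ and in each $\Qp$, and view Artin representations over either field. A representation is symplectic (resp.~orthogonal) if it preserves a non-degenerate alternating (resp.~symmetric) form. Cohomology is continuous, and $\Qp$-coefficients are obtained by extension of scalars from a finite extension of $\Q_p$.

We write $\rG_K$ for the absolute Galois group of a field $K$. For a number field $K$ and a finite set $S$ of prime numbers, $\rG_{K,S}$ is its maximal quotient unramified outside $S\cup\{\infty\}$. At a finite place $w$, we denote by $q_w$ the cardinality of the residue field and by $\phi_w$ an arithmetic Frobenius.

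Let $\kappa$ be the $p$-adic cyclotomic character, and $\omega$ the character of $\Gal(k_p/\Q)$ such that $\kappa\omega^{-1}$ has values in $1+2p\Z_p$. We fix a character $\theta$ of $\rG_\Q$ with
\[\theta^2=\kappa\omega^{-1}.\]
For odd $p$ we take the square root in $1+p\Z_p$. For $p=2$ we compose $\kappa\omega^{-1}$ with $5^a\mapsto(\sqrt5)^a$, which is continuous because $\sqrt5\equiv1\pmod 2$ in $\Q_2(\sqrt5)$. In both cases $\theta$ takes values in an unramified extension of $\Q_p$, and has infinite order on the decomposition group of every finite place.

A $p$-admissible field $K$ is totally imaginary, and $\theta^2=\kappa$ on $\rG_K$. For $w\mid p$ the field $K_w$ is generated by $\mu_{2p}$ over its maximal unramified subfield. We let $K_w^+$ be the fixed field of the involution which is trivial on that subfield and inverts $\mu_{2p}$. Thus $K_w/K_w^+$ is a ramified quadratic extension, whose quadratic character is the restriction of $\omega$.

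\part{Half-integral Selmer groups in families}

\section{Selmer groups}

We define the Selmer groups, and show that the parity of a symplectic multiplicity does not depend on the local conditions.

\subsection{Local conditions}

\begin{lemma}\label{l:local}
Let $K/\Q_\ell$ be finite and let $\sigma$ be a representation of $\rG_K$ with finite image. Then $\rH^0(K,\sigma\otimes\theta)=\rH^2(K,\sigma\otimes\theta)=0$. The space $\rH^1(K,\sigma\otimes\theta)$ vanishes if $\ell\neq p$, and has dimension $[K:\Q_p]\dim\sigma$ if $\ell=p$.
\end{lemma}

\begin{proof}
Neither $\sigma\otimes\theta$ nor its Tate dual $\sigma^\vee\otimes\omega\theta$ has invariants, as $\theta$ has infinite order. Apply local duality and the local Euler characteristic formula.
\end{proof}

Let $M/F$ be a Galois extension of $p$-admissible fields with group $G$. For $w\mid p$ the decomposition group $G_w$ is cyclic, and the Tate pairing on $\rH^1(M_w,\theta)$ is perfect and alternating.

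\begin{definition}\label{d:selmer}
A \emph{local condition} is a family $\cL=(\cL_w)_{w\mid p}$ of subspaces $\cL_w\subset\rH^1(M_w,\theta)$, permuted by $G$, such that each $\cL_w$ is its own annihilator and is free over $\Qp[G_w]$. For a finite set $S$ containing $p$ we put
\[\Sel_\cL(M)=\ker\Big(\rH^1(\rG_{M,S},\theta)\to\bigoplus_{w\mid p}\rH^1(M_w,\theta)/\cL_w\Big),\]
and for a representation $\rho$ of $G$ we let $h_\cL(\rho)=\dim(\Sel_\cL(M)\otimes\rho)^G$.
\end{definition}

By Lemma \ref{l:local} this is independent of $S$, which we may take to contain all primes ramified in $M$. By inflation and restriction, $h_\cL(\rho)$ is then the dimension of the subspace of $\rH^1(\rG_{F,S},\rho\otimes\theta)$ cut out by the conditions
\[\cL_v(\rho)=(\cL_w\otimes\rho)^{G_w}\subset\rH^1(F_v,\rho\otimes\theta),\qquad w\mid v\mid p.\]
The space $\cL_v(\rho)$ has dimension $\frac12[F_v:\Q_p]\dim\rho$, and its annihilator is $\cL_v(\rho^\vee)$.

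\begin{lemma}\label{l:plus}
The subspaces $\cL_w^+=\rH^1(M_w^+,\theta)$ form a local condition.
\end{lemma}

\begin{proof}
They are permuted by $G$ and have half the dimension. The cup product on $\cL_w^+$ factors through $\rH^2(M_w^+,\kappa\omega^{-1})$, which is dual to $\rH^0(M_w^+,\omega)=0$. Finally $G_w=\Gal(M_w^+/F_v^+)$, and by Lemma \ref{l:local} each of its characters occurs $[F_v^+:\Q_p]$ times in $\cL_w^+$.
\end{proof}

We write $h_p(\rho)=h_{\cL^+}(\rho)$. The restriction of $\rho$ to $\rG_{F_v}$ extends uniquely to an unramified representation of $\rG_{F_v^+}$, and $\cL_v^+(\rho)=\rH^1(F_v^+,\rho\otimes\theta)$. Hence $h_p(\rho)$ does not depend on $M$, and is defined for all Artin representations of $\rG_F$ unramified above $p$. It is additive. By Frobenius reciprocity it is invariant under induction between $p$-admissible fields.

\subsection{Independence of the local condition}

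\begin{lemma}\label{l:independence}
\begin{enumerate}
\item For every $\rho$ one has $h_\cL(\rho)=h_\cL(\rho^\vee)$.
\item If $\rho$ is symplectic, then $h_\cL(\rho)\equiv h_p(\rho)\pmod2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Poitou--Tate duality and the global Euler characteristic formula, the difference of the two sides is $\sum_{v\mid p}\dim\cL_v(\rho)-\sum_{v\mid\infty}\dim\rho$. This is zero since $F$ is totally imaginary.

(ii) The Tate pairing on $H=\bigoplus_{v\mid p}\rH^1(F_v,\rho\otimes\theta)$ is symmetric. The image $\mathcal G$ of $\rH^1(\rG_{F,S},\rho\otimes\theta)$ in $H$ is Lagrangian by Poitou--Tate duality, and so are $U=\bigoplus\cL_v(\rho)$ and $U^+=\bigoplus\cL_v^+(\rho)$. The Lagrangians of $H$ form two families, and two of them lie in the same family exactly when their intersection has even codimension in each. Therefore
\[h_\cL(\rho)-h_p(\rho)=\dim(\mathcal G\cap U)-\dim(\mathcal G\cap U^+)\equiv\dim U/(U\cap U^+)\pmod2.\]
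The right hand side is $\sum_{v\mid p}\dim(N_w\otimes\rho)^{G_w}$, where $N_w=\cL_w/(\cL_w\cap\cL_w^+)$. The dual of $N_w$ is $\cL_w^+/(\cL_w\cap\cL_w^+)$, which is isomorphic to $N_w$ because $\cL_w\simeq\cL_w^+$ as $G_w$-modules. Since $G_w$ is abelian, $\rho|_{G_w}\simeq\sigma\oplus\sigma^\vee$ for some $\sigma$. Each term of the sum is thus equal to $2\dim(N_w\otimes\sigma)^{G_w}$.
\end{proof}

\section{Torsion and units}

This section contains the linear algebra which turns the parity of a dimension into the value of a unit. Let $\cO$ be the ring of integers of a finite unramified extension of $\Q_p$, let $A$ be a finite abelian $p$-group, and let $R$ be the local ring $\cO[A]$. A character $\chi$ of $A$ defines a homomorphism $R\to\Qp$, and a subscript $\chi$ denotes base change along it.

\subsection{Torsion of based complexes}

Let $K=[K^0\xrightarrow{\alpha}K^1\xrightarrow{\beta}K^2]$ be an acyclic complex of vector spaces with given bases. Its \emph{torsion} $t(K)$ is the determinant of $(\alpha,\gamma):K^0\oplus K^2\to K^1$, for any section $\gamma$ of $\beta$. It is multiplicative in direct sums, up to a sign depending only on the dimensions of the terms.

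\begin{lemma}\label{l:torsion}
Let $K$ and $K'$ be complexes of finite free based $R$-modules in degrees $0,1,2$ which are isomorphic in the derived category. If $K_\chi$ is acyclic for all $\chi$, then there is $u\in R^\times$ such that $t(K_\chi)=\chi(u)\,t(K'_\chi)$ for all $\chi$.
\end{lemma}

\begin{proof}
As $R$ is local, each complex is the direct sum of a minimal complex and of copies of $R\xrightarrow{1}R$, and the two minimal complexes are isomorphic. A change of bases over $R$ multiplies the torsion by the value of a unit. Removing a summand $R\xrightarrow{1}R$ multiplies it by a sign independent of $\chi$.
\end{proof}

Consider a complex $C=[C^1\xrightarrow{d}C^2]$ of finite free based modules over a ring $B$. A morphism of complexes $C\otimes C\to B[-3]$ consists of pairings on $C^1\times C^2$ and $C^2\times C^1$ such that
\begin{equation}\label{eq:leibniz}
\langle dx,y\rangle=\langle x,dy\rangle\qquad(x,y\in C^1).
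\end{equation}
The cone of the adjoint map $C\to C^\vee[-3]$ is isomorphic to the complex
\[K(C)=\big[C^1\xrightarrow{\alpha}C^2\oplus(C^2)^\vee\xrightarrow{\beta}(C^1)^\vee\big],\]
where $\alpha(x)=(dx,\langle x,\cdot\rangle)$ and $\beta(z,\lambda)=\langle z,\cdot\rangle-\lambda\circ d$. We give the duals the dual bases.

\begin{lemma}\label{l:sign}
Suppose that $B$ is a field, that $K(C)$ is acyclic, and that for some $\varepsilon=\pm1$ one has $\langle z,x\rangle=\varepsilon\langle x,z\rangle$ for all $x\in\ker d$ and $z\in C^2$. Put $m=\dim C^1$ and $h=\dim\ker d$. Then
\[t(K(C))=(-1)^m\varepsilon^h.\]
\end{lemma}

\begin{proof}
Acyclicity gives $\dim C^2=m$. The torsion does not depend on the bases of $C^1$ and $C^2$, since each occurs together with its dual. Write $C^1=N\oplus H$ and $C^2=N'\oplus H'$, with $H=\ker d$ and $N'=d(N)$, and choose bases in which $d:N\to N'$ is the identity.

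By \eqref{eq:leibniz}, $H$ is orthogonal to $N'$ on both sides. Let $P:H\to(H')^\vee$ and $Q:H'\to H^\vee$ be the maps $x\mapsto\langle x,\cdot\rangle$ and $z\mapsto\langle z,\cdot\rangle$. Then $P$ is invertible because $\alpha$ is injective, and $Q=\varepsilon\,{}^tP$. For a suitable section $\gamma$, the map
\[(\alpha,\gamma):N\oplus H\oplus N^\vee\oplus H^\vee\to N'\oplus H'\oplus(N')^\vee\oplus(H')^\vee\]
has the matrix
\[\begin{pmatrix}1&0&0&0\\0&0&0&Q^{-1}\\ {*}&0&-1&{*}\\ {*}&P&0&0\end{pmatrix}.\]
Exchanging the second and fourth blocks of columns contributes $(-1)^h$ and makes it block triangular. The determinant is $(-1)^h(-1)^{m-h}\det P/\det Q=(-1)^m\varepsilon^h$.
\end{proof}

\subsection{Units of order two}

The following is a variant of Higman's theorem \cite{Hig}.

\begin{lemma}\label{l:higman}
If $u\in R$ satisfies $\chi(u)=\pm1$ for all $\chi$, then $u=\pm a$ with $a\in A$ and $a^2=1$.
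\end{lemma}

\begin{proof}
The coefficient $u_a=|A|^{-1}\sum_\chi\chi(u)\chi(a)^{-1}$ lies in $\cO\cap\Z[\frac1p,\mu_{|A|}]$. This ring is $\Z$, because $\cO$ is unramified while $p$ is totally ramified in $\Q(\mu_{|A|})$. Parseval's identity gives $\sum_au_a^2=1$, so $u=\pm a$. Finally $u^2=1$.
\end{proof}

\section{Selmer complexes of induced representations}\label{s:family}

We place two-dimensional self-dual Artin representations in a family over a group ring, and determine how the parity of their Selmer groups varies.

\subsection{The family}\label{ss:family}

Let $L/F$ be a quadratic extension of $p$-admissible fields and let $\tau\in\rG_F\setminus\rG_L$. A character $\psi$ of $\rG_L$ is \emph{conjugate self-dual} if $\psi(\tau g\tau^{-1})=\psi(g)^{-1}$ for all $g$. In that case $\varepsilon(\psi)=\psi(\tau^2)$ has square $1$ and does not depend on $\tau$.

The representation $\rho_\psi=\Ind_L^F\psi$ has a basis $e_1$, $e_2=\tau e_1$ on which $\rG_L$ acts by $\psi$ and $\psi^{-1}$. It preserves the perfect pairing $b$ given by
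\[b(e_1,e_1)=b(e_2,e_2)=0,\qquad b(e_1,e_2)=1,\qquad b(e_2,e_1)=\varepsilon(\psi).\]
So $\rho_\psi$ is orthogonal if $\varepsilon(\psi)=1$ and symplectic if $\varepsilon(\psi)=-1$.

We fix the following data, both unramified above $p$:
\begin{itemize}
\item a finite abelian $p$-quotient $A$ of $\rG_L$, all of whose characters are conjugate self-dual;
\item a character $\psi_0$ of $\rG_L$, which is trivial if $p=2$, and is conjugate self-dual of finite order prime to $p$ with $\varepsilon(\psi_0)=-1$ if $p$ is odd.
\end{itemize}
We take $\cO$ large enough to contain the values of $\psi_0$ and $\theta$, and the finitely many roots of unity of order prime to $p$ which appear in \S\ref{s:root}. Let $\Psi:\rG_L\to R^\times$ be the product of $\psi_0$ and the tautological character. Its specializations are the characters $\psi=\psi_0\chi$. The $R$-module $T=\rho_\Psi\otimes\theta$ is free of rank $2$, and $b:T\times T\to R(1)$ is perfect and $\varepsilon(\Psi)$-symmetric.

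Let $S$ be a finite set of prime numbers containing $p$, the primes ramified in $L$, and those below the places where $\Psi$ ramifies. We also require that some place of $F$ above $S\setminus\{p\}$ split in $L$. Let $\Sigma$ be the set of places of $L$ above $S\setminus\{p\}$ which are inert or ramified over $F$, and let $\Sigma(\psi)\subset\Sigma$ consist of those where $\psi$ is unramified. By conjugate self-duality,
\begin{equation}\label{eq:frob}
\psi(\phi_w)=\pm1\quad\text{for }w\in\Sigma(\psi).
\end{equation}

\subsection{Duality}

Put $X=\Ind_F^\Q T$. On any module induced from $T$, realized as a space of functions, we use the pairing $(f,f')\mapsto\sum_g\kappa(g)^{-1}b(f(g),f'(g))$, with $g$ running over the cosets. It is perfect and $\varepsilon(\Psi)$-symmetric.

Given $\rG_{\Q_\ell}$-stable direct summands $X_\ell^+\subset X$ for $\ell\in S$, the Selmer complex $C(X^+)$ is defined as a shifted cone, and sits in an exact triangle
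\[C(X^+)\to\RG(\rG_{\Q,S},X)\to\bigoplus_{\ell\in S}\RG(\Q_\ell,X/X_\ell^+).\]
We use the following properties, for which we refer to \cite[\S\S6.3--6.7]{Nek} and \cite[\S1.6]{FK}.
\begin{enumerate}
\item[(a)] $C(X^+)$ is a perfect complex whose formation commutes with base change.
\item[(b)] There is a cup product $C((X^+)^\perp)\otimes^{\mathbf L}C(X^+)\to R[-3]$. It is a perfect duality, compatible with base change and with inclusions of local conditions.
\item[(c)] Suppose that the $X_\ell^+$ are isotropic, so that (b) induces a pairing on $C(X^+)$. If the pairing on $X_\chi$ is $\varepsilon$-symmetric, then $\langle z,x\rangle=\varepsilon\langle x,z\rangle$ for $x\in\rH^1(C(X^+)_\chi)$ and $z\in\rH^2(C(X^+)_\chi)$.
\end{enumerate}
When $p=2$ the real place intervenes in general through Tate cohomology \cite[\S6.9]{Nek}. Here it contributes nothing, since $X$ is induced from a totally imaginary field.

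The restriction of $X$ to $\rG_{\Q_\ell}$ is the orthogonal sum of the modules $X_v=\Ind_{F_v}^{\Q_\ell}T$, $v\mid\ell$. We define two local conditions, $\str$ and $\rel$, summand by summand.
\begin{itemize}
\item For $v\mid p$, extend the unramified representation $\rho_\Psi$ to $\rG_{F_v^+}$. This extends $T$, and $t\mapsto(g\mapsto gt)$ embeds $T$ in $\Ind_{F_v}^{F_v^+}T$ as an $R$-direct summand of half the rank. The pairing restricts to $\sum_g\omega(g)^{-1}b=0$ on it, so it is Lagrangian. Both conditions are its induction to $\Q_p$.
\item For $v\nmid p$ split in $L$, both conditions are induced from the Lagrangian line $Re_1\subset T$.
\item For $v$ below a place of $\Sigma$, the condition $\str$ is $0$ and the condition $\rel$ is $X_v$.
\end{itemize}
The two conditions are orthogonal complements of each other. By Shapiro's lemma we have an exact triangle
\begin{equation}\label{eq:triangle}
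C_\str\to C_\rel\to\bigoplus_{w\in\Sigma}Y_w,\qquad Y_w=\RG(L_w,\Psi\theta).
\end{equation}
By Lemma \ref{l:local} each $Y_{w,\chi}$ is acyclic, the places outside $p$ impose no condition at $\chi$, and
\begin{equation}\label{eq:h1}
\dim\rH^1(C_{\str,\chi})=h_p(\rho_\psi).
\end{equation}

\begin{lemma}\label{l:amplitude}
$C_\str$ is represented by a complex of finite free $R$-modules in degrees $1$ and $2$.
\end{lemma}

\begin{proof}
Let $k$ be the residue field of $R$. The complexes $C_\str\otimes^{\mathbf L}k$ and $C_\rel\otimes^{\mathbf L}k$ have no cohomology in negative degrees. A class of degree $0$ is a $\rG_F$-invariant vector of $T\otimes k$, which lies in $ke_1$ because of the condition at a split place. It is zero since $\tau$ moves this line. By (b), $C_\str\otimes^{\mathbf L}k$ has no cohomology in degrees $\geqslant3$ either. A minimal model of $C_\str$ is therefore as required.
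\end{proof}

\subsection{Variation of the parity}

\begin{lemma}\label{l:koszul}
For $w\in\Sigma$, the complex $Y_w$ is represented by a complex of finite free based $R$-modules in degrees $0,1,2$ such that, up to a sign independent of $\chi$,
\[t(Y_{w,\chi})=\begin{cases}-(\psi\theta)(\phi_w)^{-1}&\text{if }w\in\Sigma(\psi),\\ 1&\text{otherwise.}\end{cases}\]
\end{lemma}

\begin{proof}
If $\psi_0$ ramifies at $w$, then so does every $\psi$. The prime-to-$p$ part of inertia acts by a non-trivial character, so $Y_w=0$.

Otherwise the cohomology is that of the quotient $\Z_p\rtimes\widehat\Z$ of $\rG_{L_w}$, generated by $\sigma$ and $\phi=\phi_w$ with $\phi\sigma\phi^{-1}=\sigma^q$, where $q=q_w$. Put $s=\Psi(\sigma)$, $f=(\Psi\theta)(\phi)$ and $n=1+s+\dots+s^{q-1}$, and note that $s^q=s$. The cohomology of inertia is computed by $[R\xrightarrow{s-1}R]$, on whose terms $\phi^{-1}$ acts by $f^{-1}$ and $f^{-1}n$. Hence $Y_w$ is represented by $[R\xrightarrow{\alpha}R^2\xrightarrow{\beta}R]$ with
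\[\alpha(1)=(f-1,\,s-1),\qquad\beta(x,y)=(s-1)x-(f-n)y.\]
Specialize at $\chi$. If $s\neq1$, then $n=1$ and the torsion is $-1$. If $s=1$, then $n=q=f^2$ by \eqref{eq:frob}, and the torsion is $-(f-1)/(f-f^2)=f^{-1}$.
\end{proof}

\begin{proposition}\label{p:selmer}
There is $u_1\in R^\times$ such that for all $\psi=\psi_0\chi$
\[\varepsilon(\psi)^{h_p(\rho_\psi)}=\chi(u_1)\prod_{w\in\Sigma(\psi)}\frac{-1}{\psi(\phi_w)\theta(\phi_w)}.\]
\end{proposition}

\begin{proof}
Represent $C_\str$ by a based complex $C$ as in Lemma \ref{l:amplitude}. As $C$ is free, the pairing on it is represented by a morphism of complexes $C\otimes C\to R[-3]$. By (b) its adjoint is identified with $C_\str\to C_\rel$. Thus \eqref{eq:triangle} gives $K(C)\simeq\bigoplus_wY_w$ in the derived category, and each $K(C)_\chi$ is acyclic.

By (c), \eqref{eq:h1} and Lemma \ref{l:sign}, its torsion is $(-1)^m\varepsilon(\psi)^{h_p(\rho_\psi)}$, where $m$ is the rank of $C^1$. We conclude by Lemmas \ref{l:torsion} and \ref{l:koszul}.
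\end{proof}

\part{The Parity Conjecture at the central point}

\section{Root numbers}\label{s:root}

We keep the notation of \S\ref{ss:family}, and show that the root number has the same jumps as the parity of the Selmer group.

\subsection{Gauss sums in the group ring}

We use the modified local constants of Deligne \cite{Del}, which vary integrally with the character. Square roots of positive integers are positive.

\begin{proposition}\label{p:root}
There are $u_2\in R^\times$ and $c\in\Qp^\times$ such that for all $\psi=\psi_0\chi$
\[W(\rho_\psi)=c\,\chi(u_2)\prod_{w\in\Sigma(\psi)}\big(-\psi(\phi_w)\sqrt{q_w}\big).\]
\end{proposition}

\begin{proof}
View $\psi$ as an idele class character. Then $W(\rho_\psi)=W(\psi)=\prod_wW_w(\psi)$, where the local root numbers are taken for the standard additive character $e=\prod e_w$. Their values are listed in \cite{Tate}.

The complex places contribute $1$. Two places $w,\bar w$ above a split place of $F$ together contribute $\psi_w(-1)$. At any other place $w\notin\Sigma$ the character $\Psi$ is unramified, and $W_w(\psi)=\psi(\mathfrak d_w)$, where $\mathfrak d_w$ is the local different. The product of all these factors is the value at $\chi$ of a unit of $R$.

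Let $w\in\Sigma$, and let $n$ be the maximum of $1$ and the conductor exponent of $\psi_0$ at $w$. Since $\chi$ is tame at $w$, the conductor exponent of $\psi$ is $n$ unless $w\in\Sigma(\psi)$. For a generator $\gamma$ of $w^n\mathfrak d_w$ put
\[g_w=\sum_{x\in(\cO_L/w^n)^\times}\Psi_w(x/\gamma)^{-1}e_w(x/\gamma)\in R.\]
If $\psi$ ramifies at $w$, then $\chi(g_w)=q_w^{n/2}W_w(\psi)$. Otherwise $n=1$ and, by \eqref{eq:frob}, $\chi(g_w)=-\psi_w(\gamma)=-\psi(\phi_w)W_w(\psi)$. In both cases $\chi(g_w)$ is an algebraic integer dividing $q_w^n$, so $g_w\in R^\times$. Hence $W_w(\psi)$ equals $q_w^{-n/2}\chi(g_w)$, multiplied by $-\psi(\phi_w)\sqrt{q_w}$ when $w\in\Sigma(\psi)$.
\end{proof}

\subsection{Cancellation of the jumps}

\begin{theorem}\label{t:rigid}
There is $a\in A$ with $a^2=1$ such that for all $\psi=\psi_0\chi$
\[\Delta(\psi):=\varepsilon(\psi)^{h_p(\rho_\psi)}W(\rho_\psi)=\Delta(\psi_0)\,\chi(a).\]
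\end{theorem}

\begin{proof}
Put $s_w=\sqrt{q_w}/\theta(\phi_w)=\pm1$. Propositions \ref{p:selmer} and \ref{p:root} give
\[\Delta(\psi)=c\,\chi(u_1u_2)\prod_{w\in\Sigma(\psi)}s_w.\]
If $w$ is inert over a place $v$ of $F$, then $\theta(\phi_w)=\theta(\phi_v)^2=q_v$ and $s_w=1$.

If $w$ is ramified over $v$, we claim that $w\in\Sigma(\psi)$ if and only if $\varepsilon(\psi)=1$. Indeed we may take $\tau$ in the inertia group at $v$, which shows that the condition is necessary. Conversely, if $\varepsilon(\psi)=1$ then $p=2$, so $v$ is odd and $\rho_\psi$ is tame at $v$. We may take $\tau$ to generate tame inertia at $v$. Then $\tau^2$ generates it at $w$, and $\psi(\tau^2)=1$.

It follows that the product of the $s_w$ is either identically $1$, or equal to $-\varepsilon(\psi)=\chi(-\Psi(\tau^2))$ for all $\psi$. Thus $\Delta(\psi)=c\,\chi(u)$ with $u\in R^\times$. Taking $\chi=1$ shows that $c\in\cO^\times$, and Lemma \ref{l:higman} applies to $cu$.
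\end{proof}

\section{The Parity Conjecture}

For a symplectic Artin representation $\rho$ of a $p$-admissible field, unramified above $p$, put
\[\delta_p(\rho)=(-1)^{h_p(\rho)}W(\rho).\]
This sign is multiplicative in direct sums and invariant under induction. By Lemma \ref{l:independence}(ii), the Parity Conjecture asserts that it equals $1$. As $W(\sigma)W(\sigma^\vee)=1$, Lemma \ref{l:independence}(i) gives
\begin{equation}\label{eq:hyperbolic}
\delta_p(\sigma\oplus\sigma^\vee)=1.
\end{equation}

\subsection{Two-dimensional representations}

\begin{proposition}\label{p:quaternion}
Let $L/F$ be a quadratic extension of $p$-admissible fields. Let $\psi$ be a conjugate self-dual character of $\rG_L$ of finite order, unramified above $p$, with $\varepsilon(\psi)=-1$.
\begin{enumerate}
\item If $p$ is odd and $\psi_0$ is the prime-to-$p$ part of $\psi$, then $\delta_p(\rho_\psi)=\delta_p(\rho_{\psi_0})$.
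\item If the order of $\psi$ is twice a power of $p$, then $\delta_p(\rho_\psi)=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Apply Theorem \ref{t:rigid} to the group $A$ cut out by $\psi\psi_0^{-1}$. It has odd order, so $a=1$.

(ii) If $p$ is odd, then $\psi_0$ is quadratic, hence $\tau$-invariant. The symplectic representation $\rho_{\psi_0}$ is then of the form $\nu\oplus\nu^{-1}$, and we use (i) and \eqref{eq:hyperbolic}.

Let $p=2$, and write $L=F(\sqrt d)$, with quadratic character $\eta$. Since $i\in F$, the Kummer character $\nu:\rG_F\to\mu_4$ of $\sqrt[4]{d}$ satisfies $\nu^2=\eta$. At each $v\mid2$ the character $\eta_v$ has an unramified square root, which differs from $\nu_v$ by a quadratic character. By weak approximation we can twist $\nu$ by a global quadratic character so that it becomes unramified above $2$. Its restriction $\psi_1$ to $\rG_L$ is conjugate self-dual, and
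\[\varepsilon(\psi_1)=\nu(\tau)^2=-1,\qquad\rho_{\psi_1}=\nu\oplus\nu^{-1}.\]

Apply Theorem \ref{t:rigid} to the $2$-group $A$ cut out by $\psi$ and $\psi_1$, and let $z\in A$ be the image of $\tau^2$. If $\chi(z)=1$, then $\rho_\chi$ is orthogonal, so $\Delta(\chi)=W(\rho_\chi)=1$ by \cite{FQ}. Therefore $\Delta(1)=1$ and $a\in\{1,z\}$. In particular $\Delta$ is constant on the characters with $\chi(z)=-1$. Hence $\delta_2(\rho_\psi)=\delta_2(\rho_{\psi_1})$, which is $1$ by \eqref{eq:hyperbolic}.
\end{proof}

\subsection{Proof of the Main Theorem}

We use the induction theorem for symplectic characters \cite[Part III]{Mar}. It states that every symplectic character of a finite group $G$ is a $\Z$-linear combination of characters induced from two-dimensional representations of subgroups $H$, each of which is either of the form $\nu\oplus\nu^{-1}$ or is inflated from a faithful irreducible representation of a quotient $Q_{4m}$ of $H$. When $G=\Gal(M/F)$, a representation of the second kind is $\rho_\psi$ for a quadratic extension $L\subset M$ of $M^H$ and a character $\psi$ of order $2m$ with $\varepsilon(\psi)=-1$.

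\begin{theorem}\label{t:main}
Let $M/F$ be a Galois extension of $p$-admissible fields with group $G$. Suppose that $m$ is a power of $p$ whenever $Q_{4m}$ is a subquotient of $G$. Then for every symplectic representation $\rho$ of $G$ and every local condition $\cL$,
\[h_\cL(\rho)\equiv\ord_{s=1/2}L(\rho,s)\pmod2.\]
The hypothesis on $G$ holds for $p=2$ if $G$ has a normal Sylow $2$-subgroup.
\end{theorem}

\begin{proof}
All the fields between $F$ and $M$ are $p$-admissible. By \eqref{eq:hyperbolic} and Proposition \ref{p:quaternion}(ii), $\delta_p$ is trivial on each term given by the induction theorem. Hence $\delta_p(\rho)=1$, and Lemma \ref{l:independence}(ii) gives the congruence.

Having a normal Sylow $2$-subgroup passes to subquotients. If an odd prime $\ell$ divides $m$, then $Q_{4m}$ maps onto the dihedral group of order $2\ell$, which has none.
\end{proof}

\begin{theorem}\label{t:general}
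Let $M/F$ be Galois with group $G$, both fields being $p$-admissible for all $p$ dividing $|G|$. Suppose that a self-dual representation of $G$ has root number $-1$. Then there are a prime $p$ dividing $|G|$ and an irreducible symplectic representation of $G$ whose multiplicity in $\Sel_\cL(M)$ is odd for every local condition $\cL$ at $p$.
\end{theorem}

\begin{proof}
By \cite{FQ} some symplectic representation has root number $-1$. By the induction theorem, so does some $\rho_\psi$ as above. Write $\psi=\psi_2\psi_{p_1}\cdots\psi_{p_r}$ as the product of its primary parts, and let $\rho_j$ be induced from $\psi_2\psi_{p_1}\cdots\psi_{p_j}$, for $0\leqslant j\leqslant r$. These are symplectic representations of a subgroup $H$ of $G$.

If $W(\rho_0)=-1$, then $h_2(\rho_0)$ is odd by Proposition \ref{p:quaternion}(ii). Otherwise $W(\rho_j)\neq W(\rho_{j-1})$ for some $j$. By Proposition \ref{p:quaternion}(i), one of $h_{p_j}(\rho_j)$ and $h_{p_j}(\rho_{j-1})$ is then odd.

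Inducing to $G$, we obtain a prime $p$ and a symplectic representation on which $h_p$ is odd. It is a sum of irreducible symplectic representations and of terms $\sigma\oplus\sigma^\vee$. The theorem now follows from Lemma \ref{l:independence}.
\end{proof}

\begin{remark}
For a fixed $p$ and arbitrary $G$, the missing case is that of $\rho_\psi$ when the prime-to-$p$ part of $\psi$ has order greater than $2$. The families through such a character contain no reducible member.
\end{remark}

\subsection{Quaternion fields over $\Q(i)$}\label{ss:example}

\begin{corollary}
There are infinitely many $2$-admissible $Q_8$-extensions $M/\Q(i)$ whose two-dimensional irreducible representation $\rho$ has root number $-1$. For each of them $\zeta_M(\frac12)=0$, and $\rho$ occurs in $\Sel_\cL(M)$ with odd multiplicity for every local condition $\cL$ at $2$.
\end{corollary}

\begin{proof}
Let $F=\Q(i)$ and $\pi_1=2+i$. Choose Gaussian primes $\pi_2\equiv\pi_3\equiv\pi_1\pmod8$ with $\pi_2\equiv1\pmod{\pi_1}$ and $\pi_3\equiv1\pmod{\pi_1\pi_2}$. There are infinitely many choices. The three primes have norm $\equiv5\pmod8$ and lie in the same square class at $1+i$. As $-1$ is a square in $F$, Hilbert reciprocity shows that all the symbols $(\pi_j,\pi_k)_v$ are trivial.

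By Witt's criterion \cite{Witt}, the field $N=F(\sqrt{\pi_1\pi_3},\sqrt{\pi_2\pi_3})$ embeds in a $Q_8$-extension $M$ of $F$. The prime $1+i$ splits completely in $N$. After twisting $M$ by a quadratic character of $F$, it splits completely in $M$.

At an odd place $v$, inertia is cyclic of order dividing $4$ and $q_v\equiv1\pmod4$, so the decomposition group is abelian. Thus $\rho$ is locally of the form $\nu\oplus\nu^{-1}$, with root number $\nu(-1)$. This is $(-1)^{(q_v-1)/4}$ if inertia has order $4$, and $1$ otherwise. The first case occurs exactly at the places ramified in $N$, namely $\pi_1,\pi_2,\pi_3$. Hence $W(\rho)=-1$. The Artin factors of $\zeta_M$ are Hecke $L$-functions, so $\zeta_M(\frac12)=0$, and the last assertion is Theorem \ref{t:main}.
\end{proof}

\end{document}
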